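\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\bA}{\mathbf A}\newcommand{\bB}{\mathbf B}
\newcommand{\bH}{\mathbf H}\newcommand{\bI}{\mathbf I}
\newcommand{\bJ}{\mathbf J}\newcommand{\bQ}{\mathbf Q}
\newcommand{\bU}{\mathbf U}\newcommand{\bW}{\mathbf W}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}\newcommand{\fF}{\mathfrak F}
\newcommand{\fh}{\mathfrak h}\newcommand{\R}{\mathbb R}
\newcommand{\ri}{\mathrm i}\newcommand{\ac}{\mathrm{ac}}
\newcommand{\modZ}{\ (\operatorname{mod}\mathbb Z)}
\newcommand{\III}{|\mkern-1.6mu|\mkern-1.6mu|}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\ran}{ran}\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\slim}{s-lim}
\numberwithin{equation}{section}
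\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[Splitting of the spectral shift function]
{Splitting of the Spectral Shift Function\\ along Arbitrary Graph Subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\bA=\diag\{A_0,A_1\}$ and $\bH$ be self-adjoint operators whose
resolvents differ by a trace class operator, and let the graph of a bounded
operator $X$ reduce $\bH$. The graph determines two block diagonal forms of
$\bH$: a unitarily equivalent one, $\diag\{H_0,H_1\}$, and a similar one,
$\diag\{Z_0,Z_1\}$. Albeverio, Makarov and Motovilov proved that the spectral
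shift function splits along both forms if $\bH-\bA$ is bounded and
off-diagonal, $X$ is Hilbert--Schmidt, and a further trace class condition
holds. We remove all three assumptions and prove that, up to integer constants,
\begin{align*}
\xi(\lambda;H_0,A_0)+\xi(\lambda;H_1,A_1)&=\xi(\lambda;\bH,\bA),\\
\xi(\lambda;Z_0,A_0)+\xi(\lambda;Z_1,A_1)&=\xi(\lambda;\bH,\bA)+2\ri\,\eta(\lambda).
\end{align*}
The real function $\eta$ is computed explicitly and is carried by the common
absolutely continuous spectrum of $A_0$ and $A_1$. The conclusions of their
theorem, including the admissibility of $Z_0$ and $Z_1$, hold for all $\bH$
and $X$ if and only if the absolutely continuous parts of $A_0$ and $A_1$ are
mutually singular. For separated spectra and off-diagonal perturbations
satisfying the known gap non-closing bounds, we show that each partial
spectral shift function is a restriction of the total one, again without a
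Hilbert--Schmidt assumption.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Block diagonalization replaces a problem with two coupled channels by two
one-channel problems, and one would like to know how spectral invariants are
shared between the channels. This paper deals with that question for the
Lifshits--Krein spectral shift function.

Let $\cH=\cH_0\oplus\cH_1$ be an orthogonal sum of nonzero separable Hilbert
spaces, and let $\bA=\diag\{A_0,A_1\}$ and $\bH$ be self-adjoint operators in
$\cH$. Suppose that the graph $\{x\oplus Xx:x\in\cH_0\}$ of a bounded operator
$X\colon\cH_0\to\cH_1$ reduces $\bH$. Put
\begin{equation}\label{QWU}
\bQ=\begin{pmatrix}0&-X^*\\X&0\end{pmatrix},\qquad
\bW=(\bI-\bQ^2)^{1/2},\qquad \bU=(\bI+\bQ)\bW^{-1}.
\end{equation}
Then $\bW=\diag\{W_0,W_1\}$ with $W_0=(I+X^*X)^{1/2}$ and
$W_1=(I+XX^*)^{1/2}$, and $\bU$ is a unitary operator taking $\cH_0$ onto the
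graph. Therefore
\begin{equation}\label{blocks}
\bU^*\bH\bU=\diag\{H_0,H_1\},\qquad
(\bI+\bQ)^{-1}\bH(\bI+\bQ)=\diag\{Z_0,Z_1\},
\end{equation}
where $H_i$ is self-adjoint and $Z_i=W_i^{-1}H_iW_i$.

The basic example is the operator matrix
\begin{equation}\label{offdiag}
\bH=\bA+\bB,\qquad \bB=\begin{pmatrix}0&B\\B^*&0\end{pmatrix},\qquad
B\in\cB(\cH_1,\cH_0).
\end{equation}
Here the graph is reducing exactly when $\bQ$ leaves $\dom(\bA)$ invariant and
satisfies on it the Riccati equation
\begin{equation}\label{ric}
\bQ\bA-\bA\bQ+\bQ\bB\bQ=\bB .
\end{equation}
In that case $Z_0=A_0+BX$ and $Z_1=A_1-B^*X^*$; see \cite[Section 5]{AMM} and
\cite[Theorem 1]{MSS}.

If $\bH$ and $\bA$ are \emph{resolvent comparable}, that is, if their
resolvents differ by an element of the trace class $\cB_1$, then the spectral
shift function $\xi(\lambda;\bH,\bA)$ exists. The two diagonalizations
\eqref{blocks} suggest the splitting formulas
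\begin{align}
\xi(\lambda;\bH,\bA)&=\xi(\lambda;H_0,A_0)+\xi(\lambda;H_1,A_1)\modZ,\label{splitH}\\
\xi(\lambda;\bH,\bA)&=\xi(\lambda;Z_0,A_0)+\xi(\lambda;Z_1,A_1)\modZ.\label{splitZ}
\end{align}
Neither is a formality, since conjugating one operator of a pair may change
the spectral shift function \cite[Example 4.9]{AMM}.

Adamjan and Langer \cite{AL} obtained the splitting for the matrix
\eqref{offdiag} with $\bB\in\cB_1$ and subordinated spectra of $A_0$ and
$A_1$. Albeverio, Makarov and Motovilov gave a meaning to \eqref{splitZ} by
introducing \emph{admissible} operators (Definition \ref{d:adm} below). They
proved \cite[Theorem 6.1]{AMM} that $Z_0$ and $Z_1$ are admissible and both
formulas hold if $\bH$ has the form \eqref{offdiag}, is resolvent comparable
with $\bA$, and
\begin{equation}\label{old}
\bQ\ \text{is Hilbert--Schmidt},\qquad \bB\bQ(\bA-z)^{-1}\in\cB_1 .
\end{equation}
Their main theorem \cite[Theorem 7.13]{AMM} applies this to a
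Hilbert--Schmidt $\bB$ when the spectra of $A_0$ and $A_1$ are at a distance
$d>0$. It requires either subordinated spectra or one of two smallness
conditions, each of which implies $\|\bB\|<d/2$. It also states that
$\xi(\cdot\,;Z_i,A_i)$ can be chosen to vanish on $\spec(A_{1-i})$. Later work
has considerably enlarged the range in which $X$ is known to exist
\cite{KMM05,KMM07,AM,Se}, but we know of none that weakens \eqref{old}.
Complex spectral shift functions for non-self-adjoint perturbations are
studied, from other points of view, in \cite{BFN,MNP}.

Our aim is to determine what is true under resolvent comparability alone. We
assume neither \eqref{old} nor \eqref{offdiag}, and we prove the following.
\begin{enumerate}
\item[(I)] The operators $H_i$ and $Z_i$ are resolvent comparable with $A_i$,
and \eqref{splitH} always holds (Theorem \ref{t:split}).
\item[(II)] The pair $(Z_i,A_i)$ always has a spectral shift function in the
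sense of the trace formula. It equals $\xi(\cdot\,;H_i,A_i)+\ri\eta$ with the
same real $\eta$ for both channels, given by \eqref{eta}. Thus \eqref{splitZ}
holds if and only if $\eta=0$ (Theorem \ref{t:split}).
\item[(III)] Given $\bA$, the blocks $Z_i$ are admissible and \eqref{splitZ}
holds for all $\bH$ and $X$ if and only if the absolutely continuous parts of
$A_0$ and $A_1$ are mutually singular. Otherwise both assertions fail for a
matrix \eqref{offdiag} with arbitrarily small $\|\bB\|_1$ and $\|X\|$
(Corollary \ref{c:iff}).
\item[(IV)] The Hilbert--Schmidt assumption can be deleted from
\cite[Theorem 7.13]{AMM}. The two partial functions there are the restrictions
of $\xi(\cdot\,;\bH,\bA)$ to two disjoint sets. The version for self-adjoint
blocks holds in the whole gap non-closing range
$\|\bB\|<\frac{\sqrt3}{2}d$ (Theorem \ref{t:sep}).
\end{enumerate}

The material is arranged as follows. Section \ref{s:ssf} describes how the
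spectral shift function reacts to a conjugation that commutes with the
resolvent modulo $\cB_1$.

Section \ref{s:graph} contains the two facts that replace \eqref{old}. One is
a sharp estimate for the blocks in all symmetric norms. The other is a trace
identity which rests on $\log\bU$ being off-diagonal.

In Section \ref{s:split} we prove (I) and (II) and construct matrices with a
prescribed $\eta$. Section \ref{s:adm} proves (III) by a Baire category
argument.

Section \ref{s:sep} returns to the matrix \eqref{offdiag}. There we remove the
integer ambiguity from \eqref{splitH} and prove (IV).

\section{The spectral shift function and trace class commutators}\label{s:ssf}

If $L$ is similar to a self-adjoint operator, bounded Borel functions of $L$
are defined through the similarity. We write $R_L=(L+\ri)^{-1}$ and
$C_L=I-2\ri R_L$. Let $\fF$ be the class of functions
$f(\lambda)=g\bigl(\frac{\lambda-\ri}{\lambda+\ri}\bigr)$ with $g$ operator
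Lipschitz on the unit circle. All smooth $g$ are allowed, so $\fF$ contains
$C_0^\infty(\R)$ and the functions $(\lambda-z)^{-1}$, $z\notin\R$.

\begin{definition}\label{d:ssf}
Let $L$ and $M$ be resolvent comparable and similar to self-adjoint operators.
A complex function $\xi=\xi(\cdot\,;L,M)\in L^1(\R;(1+\lambda^2)^{-1})$ is a
spectral shift function of $(L,M)$ if $f(L)-f(M)\in\cB_1$ for all $f\in\fF$
and
\begin{align}
\tr\bigl(f(L)-f(M)\bigr)&=\int_\R f'(\lambda)\xi(\lambda)\,d\lambda,
\qquad f\in\fF,\label{trf}\\
\det\bigl(C_LC_M^{-1}\bigr)&=
\exp\Bigl(2\ri\int_\R\frac{\xi(\lambda)\,d\lambda}{1+\lambda^2}\Bigr).\label{detf}
\end{align}
\end{definition}

By Stieltjes inversion, \eqref{trf} for the functions $(\lambda-z)^{-1}$
already determines $\xi$ up to a constant. Condition \eqref{detf} reduces this
freedom to an integer. Equality $\!\modZ$ will mean equality almost everywhere
up to an integer independent of $\lambda$. It is immediate that the chain rule
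and additivity under orthogonal sums hold $\!\modZ$. Also, $\xi$ is constant
on every open interval free of the spectra of $L$ and $M$.

For a bounded operator $F$ let
\[
\cE(F)=\{Y\ \text{bounded}:\ [F,Y]=FY-YF\in\cB_1\}.
\]
With the norm $\|Y\|+\|[F,Y]\|_1$ this is a Banach algebra. It contains the
inverse of each of its boundedly invertible elements, so it is closed under
the holomorphic functional calculus. For self-adjoint $M$ put
$\cE_M=\cE(C_M)$. Since $C_M$ is unitary, $\cE_M$ is closed under adjoints.

We represent the absolutely continuous part of $M$ as multiplication by
$\lambda$ in $\cH_\ac(M)=\int_\R^\oplus\fh(\lambda)\,d\lambda$, where zero
fibres are allowed. Three classical facts will be used. In them $L$ and $M$
are self-adjoint and resolvent comparable.
\begin{enumerate}
\item[(F1)] The function $\xi(\cdot\,;L,M)$ exists and is real (Krein; see
\cite[Chapter 8]{Y}, and \cite{AP} for the class $\fF$).
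\item[(F2)] The wave operators
$\mathcal W_\pm=\slim_{t\to\pm\infty}e^{\ri tL}e^{-\ri tM}$ exist on
$\cH_\ac(M)$. The fibres of $S=\mathcal W_+^*\mathcal W_-$ satisfy
$S(\lambda)-I\in\cB_1$ and
$\det S(\lambda)=e^{-2\pi\ri\xi(\lambda;L,M)}$ for a.e.\ $\lambda\in\R$
(Birman and Krein; see \cite[Chapter 8]{Y}). In particular, $\xi$ is
integer-valued a.e.\ where $\fh(\lambda)=\{0\}$. (To include these points, add
multiplication by $\lambda$ in $L^2(\R)$ to both operators as an orthogonal
summand.)
\item[(F3)] For $Y\in\cE_M$ the \emph{symbols}
$Y_\pm=\slim_{t\to\pm\infty}e^{\ri tM}Ye^{-\ri tM}$ exist on $\cH_\ac(M)$, map
this space into itself, and commute with $M$ (Pearson's theorem in resolvent
form; see \cite[Chapter 6]{Y}).
\end{enumerate}
The symbols therefore have fibres $Y_\pm(\lambda)$. The maps $Y\mapsto Y_\pm$
are $*$-homomorphisms that do not increase the operator norm, so they respect
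continuous functions of self-adjoint elements.

\begin{lemma}\label{l:conj}
Let $F,F_0,Y$ be bounded, $F-F_0\in\cB_1$, and $Y\in\cE(F)$. Then
$e^{-Y}Fe^{Y}-F\in\cB_1$ and
\[
\tr(e^{-Y}Fe^{Y}-F)=\tr[F_0,Y].
\]
If $F$ and $F_0$ are boundedly invertible, then also
\[
\det(e^{-Y}Fe^{Y}F^{-1})=\exp\tr\bigl([F_0,Y]F_0^{-1}\bigr).
\]
\end{lemma}

\begin{proof}
The derivative of $F(s)=e^{-sY}Fe^{sY}$ is $e^{-sY}[F,Y]e^{sY}$, which is
continuous in the trace norm. We have $\tr F'(s)=\tr[F,Y]$ and
\[
\frac{d}{ds}\log\det\bigl(F(s)F^{-1}\bigr)=\tr\bigl(F'(s)F(s)^{-1}\bigr)
=\tr\bigl([F,Y]F^{-1}\bigr).
\]
Integration over $[0,1]$ gives both formulas with $F$ in place of $F_0$. The
remaining differences are $[F-F_0,Y]$ and
\[
[F,Y]F^{-1}-[F_0,Y]F_0^{-1}=[FF_0^{-1}-I,\;F_0YF^{-1}].
\]
Each is a commutator of a trace class operator with a bounded one, so it has
trace zero.
\end{proof}

\begin{lemma}\label{l:eta}
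Let $M$ be self-adjoint and $K=K^*\in\cE_M$. Then
$K_-(\lambda)-K_+(\lambda)\in\cB_1$ for a.e.\ $\lambda$, and the real function
\[
\eta_K(\lambda)=\frac1{2\pi}\tr\bigl(K_-(\lambda)-K_+(\lambda)\bigr)
\]
belongs to $L^1(\R;(1+\lambda^2)^{-1})$. If $L$ is self-adjoint and resolvent
comparable with $M$, then $e^{-K}Le^{K}$ is resolvent comparable with $L$, and
$\ri\eta_K$ is a spectral shift function of the pair $(e^{-K}Le^{K},L)$.
\end{lemma}

\begin{proof}
For real $s$ the self-adjoint operator $M_s=e^{\ri sK}Me^{-\ri sK}$ is
resolvent comparable with $M$. If $f\in\fF$, then $e^{\ri sK}\in\cE(f(M))$ by
(F1). Taking the logarithm for a small $s\neq0$ gives $K\in\cE(f(M))$. Put
$\tau=\tr(C_MKC_M^{-1}-K)$, a real number. Lemma \ref{l:conj} with
$Y=-\ri sK$ yields
\begin{equation}\label{lin}
\tr\bigl(f(M_s)-f(M)\bigr)=-\ri s\tr[f(M),K],\qquad
\det\bigl(C_{M_s}C_M^{-1}\bigr)=e^{-\ri s\tau}.
\end{equation}
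Hence, after adding a suitable integer, $\eta=\xi(\cdot\,;M_1,M)$ satisfies
\begin{equation}\label{etachar}
\tr[f(M),K]=\ri\int_\R f'\eta\,d\lambda,\qquad
\tau=-2\int_\R\frac{\eta\,d\lambda}{1+\lambda^2}.
\end{equation}
Apply Lemma \ref{l:conj} with $Y=K$ to $(F,F_0)=(f(L),f(M))$ and to
$(F,F_0)=(C_L,C_M)$. By \eqref{etachar}, the function $\ri\eta$ satisfies
\eqref{trf} and \eqref{detf} for the pair $(e^{-K}Le^K,L)$.

It remains to identify $\eta$. By \eqref{lin} and \eqref{etachar}, $s\eta$ is
a spectral shift function of $(M_s,M)$ for every real $s$. The wave operators
of this pair are $e^{\ri sK}e^{-\ri sK_\pm}$, so its scattering operator is
$e^{\ri sK_+}e^{-\ri sK_-}$. For a.e.\ $\lambda$, (F2) holds for all rational
$s$ at once. Fix such a $\lambda$. Then
$e^{\ri sK_+(\lambda)}-e^{\ri sK_-(\lambda)}\in\cB_1$. The Cauchy integral for
the logarithm, with a small $s\ne0$, shows that
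$K_+(\lambda)-K_-(\lambda)\in\cB_1$. Logarithmic differentiation in $s$ now
gives the second equality in
\[
e^{-2\pi\ri s\eta(\lambda)}
=\det\bigl(e^{\ri sK_+(\lambda)}e^{-\ri sK_-(\lambda)}\bigr)
=e^{-2\pi\ri s\eta_K(\lambda)},\qquad s\in\mathbb Q .
\]
Thus $\eta(\lambda)=\eta_K(\lambda)$.
\end{proof}

\begin{remark}
Both lemmas belong to the theory of almost commuting operators of Helton and
Howe \cite{HH} and of Carey and Pincus \cite{CP75}. In particular, the
computation of traces of commutators from symbols is due to Carey and Pincus.
The proofs are included because we need unbounded $M$ and the normalization
\eqref{detf}.
\end{remark}

\section{Graph subspaces and direct rotations}\label{s:graph}

\begin{hypothesis}\label{h:graph}
The operators $\bA=\diag\{A_0,A_1\}$ and $\bH$ are self-adjoint in
$\cH_0\oplus\cH_1$, and the graph of $X\in\cB(\cH_0,\cH_1)$ reduces $\bH$.
The operators $\bQ,\bW,\bU,H_i,Z_i$ are given by \eqref{QWU} and
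\eqref{blocks}.
\end{hypothesis}

No relation between $\dom(\bH)$ and $\dom(\bA)$ is required. Let
$\bJ=\diag\{I,-I\}$, and let $T_{\rm d}=\frac12(T+\bJ T\bJ)$ denote the block
diagonal part of $T$. The map $T\mapsto T_{\rm d}$ is a contraction in every
symmetric norm. From \eqref{QWU},
\begin{equation}\label{dirrot}
\bJ\bU\bJ=\bU^*,\qquad
\bU_{\rm d}=\tfrac12(\bU+\bU^*)=\bW^{-1}\ge(1+\|X\|^2)^{-1/2}\,\bI.
\end{equation}

\begin{theorem}\label{t:norm}
Assume Hypothesis \ref{h:graph}. Let $f$ be a bounded Borel function such
that $f(\bH)-f(\bA)$ lies in a symmetrically normed ideal with norm
$\III\cdot\III$. Then
$D=\diag\{f(H_0)-f(A_0),\,f(H_1)-f(A_1)\}$ lies in the same ideal and
\begin{equation}\label{normest}
\III D\III\le\sqrt{1+\|X\|^2}\;\III f(\bH)-f(\bA)\III .
\end{equation}
The constant is the best possible for every value of $\|X\|$.
\end{theorem}

\begin{proof}
Put $T=f(\bH)-f(\bA)$ and $F=\bU^*f(\bH)\bU$, so that $D=F-f(\bA)$ and
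\[
\bU F-f(\bA)\bU=T\bU,\qquad F\bU^*-\bU^*f(\bA)=\bU^*T .
\]
Both $F$ and $f(\bA)$ are block diagonal. Taking the diagonal parts of these
identities and adding them, we obtain
\begin{equation}\label{lyap}
\bW^{-1}D+D\bW^{-1}=(T\bU+\bU^*T)_{\rm d}.
\end{equation}
Integration of the derivative of $e^{-t\bW^{-1}}De^{-t\bW^{-1}}$ gives
\begin{equation}\label{lyapsol}
D=\int_0^\infty e^{-t\bW^{-1}}(T\bU+\bU^*T)_{\rm d}\,e^{-t\bW^{-1}}\,dt .
\end{equation}
By \eqref{dirrot} the integral converges in the norm of the ideal, and
\eqref{normest} follows.

For sharpness take $\cH_0=\cH_1=\mathbb C$, $X=\tan\theta$ with
$0\le\theta<\pi/2$, $\bA=\bJ$, $\bH=-\bU\bJ\bU^*$, and $f(\pm1)=\pm1$. Then
$D=-2\bJ$ and $T=-(\bU^2+\bI)\bJ=-2\cos\theta\,\bU\bJ$, so \eqref{normest} is
an equality.
\end{proof}

\begin{remark}
Division by cosines of angles through a Sylvester equation is also used, in
the Rayleigh--Ritz method for matrices, by Zhu and Knyazev \cite{ZK}.
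\end{remark}

Following Davis and Kahan \cite{DK}, we call a unitary operator $U$ a
\emph{direct rotation} if $\bJ U\bJ=U^*$ and $U+U^*\ge0$. By \eqref{dirrot},
$\bU$ is one.

\begin{lemma}\label{l:rot}
Let $U$ be a direct rotation. Let $F$ and $F_0$ be bounded, with $F_0$ block
diagonal, and suppose that $F-F_0\in\cB_1$ and $U^*FU-F_0\in\cB_1$. Then
$\tr(U^*FU-F)=0$. If $F$ and $F_0$ are boundedly invertible, then
$\det(U^*FUF^{-1})=1$.
\end{lemma}

\begin{proof}
The assumptions give $U\in\cE(F)$. The spectrum of $U$ lies in the closed
right half of the unit circle, so the principal logarithm $\Theta=\log U$
belongs to $\cE(F)$. Moreover $\bJ\Theta\bJ=\log U^*=-\Theta$, that is,
$\Theta$ is off-diagonal. Hence the trace class operators $[F_0,\Theta]$ and
$[F_0,\Theta]F_0^{-1}$ are off-diagonal and have trace zero. Apply Lemma
\ref{l:conj} with $Y=\Theta$.
\end{proof}

\section{Splitting of the spectral shift function}\label{s:split}

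Write $\cH_\ac(A_i)=\int_\R^\oplus\fh_i(\lambda)\,d\lambda$ and
\[
\Sigma=\{\lambda\in\R:\ \fh_0(\lambda)\neq\{0\}\ \text{and}\
\fh_1(\lambda)\neq\{0\}\}.
\]
The absolutely continuous parts of $A_0$ and $A_1$ are mutually singular
precisely when the Lebesgue measure $|\Sigma|$ is zero.

\begin{theorem}\label{t:split}
Assume Hypothesis \ref{h:graph}, and let $\bH$ and $\bA$ be resolvent
comparable.
\begin{enumerate}
\item[(i)] The operators $H_i$ and $Z_i$ are resolvent comparable with $A_i$,
$i=0,1$.
\item[(ii)] The splitting formula \eqref{splitH} holds.
\item[(iii)] The limits
$X_\pm=\slim_{t\to\pm\infty}e^{\ri tA_1}Xe^{-\ri tA_0}$ exist on
$\cH_\ac(A_0)$. Their fibres
$X_\pm(\lambda)\colon\fh_0(\lambda)\to\fh_1(\lambda)$ differ by a trace class
operator for a.e.\ $\lambda$. The function
\begin{equation}\label{eta}
\eta(\lambda)=\frac1{4\pi}\tr\Bigl(\log\bigl(I+X_-(\lambda)^*X_-(\lambda)\bigr)
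-\log\bigl(I+X_+(\lambda)^*X_+(\lambda)\bigr)\Bigr)
\end{equation}
belongs to $L^1(\R;(1+\lambda^2)^{-1})$ and vanishes a.e.\ outside $\Sigma$.
\item[(iv)] Both pairs $(Z_i,A_i)$ have spectral shift functions, and
\begin{equation}\label{xiZ}
\xi(\lambda;Z_i,A_i)=\xi(\lambda;H_i,A_i)+\ri\,\eta(\lambda)\modZ,\qquad i=0,1.
\end{equation}
Consequently
\[
\xi(\lambda;Z_0,A_0)+\xi(\lambda;Z_1,A_1)
=\xi(\lambda;\bH,\bA)+2\ri\,\eta(\lambda)\modZ,
\]
and \eqref{splitZ} holds if and only if $\eta=0$ almost everywhere.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Theorem \ref{t:norm} with $f(\lambda)=(\lambda+\ri)^{-1}$ shows that $H_i$
and $A_i$ are resolvent comparable. Thus both $\bU^*R_{\bH}\bU-R_{\bA}$ and
$R_{\bH}-R_{\bA}$ are of trace class, whence $\bU\in\cE_{\bA}$. It follows
that $\cE_{\bA}$ contains
\[
\bW^{-1}=\tfrac12(\bU+\bU^*),\qquad \bW,\qquad \log\bW,\qquad \bQ=\bU\bW-\bI .
\]
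In particular $K_i=\log W_i\in\cE_{A_i}$. By Lemma \ref{l:eta},
$Z_i=e^{-K_i}H_ie^{K_i}$ is resolvent comparable with $H_i$, and hence with
$A_i$.

(ii) Apply Lemma \ref{l:rot} to $(F,F_0)=(f(\bH),f(\bA))$, $f\in\fF$, and to
$(F,F_0)=(C_{\bH},C_{\bA})$. Its assumptions hold by (i) and (F1). It shows
that zero is a spectral shift function of $(\bU^*\bH\bU,\bH)$. The chain rule
and additivity give \eqref{splitH}.

(iii) and (iv). By (F3), $\bQ$ has symbols with respect to $\bA$. They are
off-diagonal and skew-adjoint, with entries $X_\pm$ and $-X_\pm^*$. Lemma
\ref{l:eta} for $K=\ri\bQ$ shows that $X_-(\lambda)-X_+(\lambda)\in\cB_1$
almost everywhere. Outside $\Sigma$ we have $X_\pm(\lambda)=0$. Further,
\[
(K_0)_\pm=\tfrac12\log(I+X_\pm^*X_\pm),\qquad
(K_1)_\pm=\tfrac12\log(I+X_\pm X_\pm^*).
\]
Hence $\eta_{K_0}=\eta$. By Lemma \ref{l:eta} and the chain rule,
$\xi(\cdot\,;H_i,A_i)+\ri\eta_{K_i}$ is a spectral shift function of
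$(Z_i,A_i)$.

It remains to show that $\eta_{K_1}=\eta_{K_0}$. Fix $\lambda$ with
$N=X_-(\lambda)-X_+(\lambda)\in\cB_1$ and put $Y_s=X_+(\lambda)+sN$. The
functions
\begin{align*}
u_0(s)&=\tr\bigl(\log(I+Y_s^*Y_s)-\log(I+Y_0^*Y_0)\bigr),\\
u_1(s)&=\tr\bigl(\log(I+Y_sY_s^*)-\log(I+Y_0Y_0^*)\bigr)
\end{align*}
vanish at $s=0$, and
\[
u_0'(s)=2\operatorname{Re}\tr\bigl((I+Y_s^*Y_s)^{-1}Y_s^*N\bigr)
=2\operatorname{Re}\tr\bigl(Y_s^*(I+Y_sY_s^*)^{-1}N\bigr)=u_1'(s).
\]
Since $u_i(1)=4\pi\eta_{K_i}(\lambda)$, the claim follows.
\end{proof}

\begin{remark}
The self-adjoint splitting holds one function at a time. Under Hypothesis
\ref{h:graph} alone, Theorem \ref{t:norm} and Lemma \ref{l:rot} give
\[
\tr\bigl(f(\bH)-f(\bA)\bigr)=\tr\bigl(f(H_0)-f(A_0)\bigr)
+\tr\bigl(f(H_1)-f(A_1)\bigr)
\]
for every bounded Borel $f$ with $f(\bH)-f(\bA)\in\cB_1$. This covers, for
instance, pairs for which only some power of the resolvents has a trace class
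difference.
\end{remark}

\begin{remark}
If $X$ is only closed and densely defined, then $\bQ$ is skew-adjoint and
\eqref{QWU} still defines a direct rotation onto the graph. The proof of (ii)
gives \eqref{splitH} whenever its terms exist, that is, whenever the three
pairs are resolvent comparable. Part (i), however, needs a bounded $X$. Take
$\cH_i=\ell^2$, $A_0=I$, $A_1=-I$ and $B=\diag\{2^{-n}\}$ in \eqref{offdiag}.
The negative spectral subspace of $\bH$ is the graph of
$-(I+(I+B^2)^{1/2})B^{-1}$, and $H_0-A_0\le-2I$ although $\bB\in\cB_1$.
\end{remark}

On bounded subsets of $\Sigma$, every bounded real function occurs as $\eta$.
For the proof, and again in Section \ref{s:adm}, we use the orthogonal
projection $\Pi$ in $L^2(\R)$ onto the functions whose Fourier transform
$\hat x(t)=(2\pi)^{-1/2}\int e^{-\ri t\lambda}x(\lambda)\,d\lambda$ vanishes
for $t>0$.

\begin{theorem}\label{t:real}
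Let $\Delta\subset\Sigma$ be a bounded Borel set, and let $h$ be a bounded real
Borel function vanishing outside $\Delta$. There exist a matrix
\eqref{offdiag} with $\bB\in\cB_1$ and a bounded $X$ with reducing graph such
that $\eta=h$. For fixed $\Delta$ they can be chosen so that $\|\bB\|_1\to0$
and $\|X\|\to0$ as $\|h\|_\infty\to0$.
\end{theorem}

\begin{proof}
Both $A_0$ and $A_1$ contain the operator $L$ of multiplication by $\lambda$
in $L^2(\Delta)$ as an orthogonal summand. We extend $B$ and $X$ by zero on
the complements, so we may assume that $A_0=A_1=L$. Define bounded functions
$a,b\ge0$, vanishing outside $\Delta$, by
\[
1+a^4=e^{4\pi\max\{-h,0\}},\qquad 1+b^4=e^{4\pi\max\{h,0\}}.
\]
Let $X=a\Pi a+b(I-\Pi)b$, a nonnegative operator in $L^2(\Delta)$.

The operator $e^{\ri t\lambda}\Pi e^{-\ri t\lambda}$ projects onto the
functions with Fourier transform supported in $(-\infty,t]$. Letting
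$t\to\pm\infty$ gives $X_+=a^2$ and $X_-=b^2$. Differentiating at $t=0$ gives
\[
\ri(LX-XL)=T,\qquad
T=\frac1{2\pi}\bigl(\langle\cdot,a\rangle a-\langle\cdot,b\rangle b\bigr).
\]
The map $\beta\mapsto X\beta X$ on $\cB_1$ is a product of two commuting
operators with nonnegative spectra, so its spectrum is nonnegative. Therefore
$\beta+X\beta X=T$ has a unique solution $\beta\in\cB_1$, and by uniqueness
$\beta=\beta^*$. With $B=-\ri\beta$ we obtain
\[
XL-LX+XBX=\ri T-\ri X\beta X=\ri\beta=B^* .
\]
This says that the graph of $X$ is invariant for the bounded self-adjoint
operator $\bA+\bB$, hence reducing. By \eqref{eta},
$\eta=\frac1{4\pi}\log\frac{1+b^4}{1+a^4}=h$. The last assertion follows from
the bound $\|\beta\|_1\le\|T\|_1/(1-\|X\|^2)$ for $\|X\|<1$.
\end{proof}

\section{Admissibility of the diagonal blocks}\label{s:adm}

\begin{definition}[{\cite[Definitions 4.1 and 4.4]{AMM}}]\label{d:adm}
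The class $\cA$ consists of the bounded operators $V$ such that $\tr[V,Y]=0$
for all $Y\in\cE(V)$. An operator $Z$ is \emph{admissible} if
$Z=V^{-1}\widehat HV$, where $V\in\cA$ is boundedly invertible and
$\widehat H$ is self-adjoint and resolvent comparable with $Z$. Such an
$\widehat H$ is a \emph{self-adjoint representative} of $Z$.
\end{definition}

In \cite{AMM} the function $\xi(\cdot\,;Z_i,A_i)$ is defined to be
$\xi(\cdot\,;\widehat H,A_i)$. For any representative,
$\tr\bigl((Z_i-z)^{-1}-(\widehat H-z)^{-1}\bigr)=0$ for all $z\notin\R$
\cite[Lemma 4.5]{AMM}. So that function differs from the one of Definition
\ref{d:ssf} at most by a constant.

The class $\cA$ is clearly invariant under similarities. We shall use the
theorem of Carey and Pincus \cite{CP76} that a bounded self-adjoint operator
with purely singular spectrum acquires an orthonormal eigenbasis after a
self-adjoint perturbation of arbitrarily small trace norm. It implies that
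such operators belong to $\cA$ \cite[Lemma 4.2(v)]{AMM}.

The obvious choice $V=W_i$ in Definition \ref{d:adm} need not work, since
$W_i$ may have absolutely continuous spectrum. We shall remove that spectrum
by multiplying $W_i$ by a suitable operator of signs.

\begin{lemma}\label{l:comp}
Let $M$ be self-adjoint, and let $K=K^*\in\cE_M$ satisfy $K_+=K_-=0$. Then
the projection onto $\cH_\ac(M)$ is a countable sum of mutually orthogonal
projections $E_n$ which commute with $M$ and for which $KE_n$ is compact.
\end{lemma}

\begin{proof}
Let $E$ be the projection onto the part of $\cH_\ac(M)$ over a bounded
interval. It suffices to decompose $E$. Regard the fibres $\fh(\lambda)$ as
subspaces of a fixed Hilbert space $\fh$, so that
$\ran E\subset L^2(\R;\fh)$.

Multiplying $[R_M,K^2]$ on both sides by the bounded operator $(M+\ri)E$
shows that $T=\ri[ME,EK^2E]\in\cB_1$. Write $T=G_2^*G_1$ with
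Hilbert--Schmidt operators $G_j\colon\ran E\to\ell^2$. They have the form
\[
G_jx=\int g_j(\lambda)x(\lambda)\,d\lambda,
\]
where $g_j$ is square integrable with values in the Hilbert--Schmidt operators
from $\fh$ to $\ell^2$, and $g_j(\lambda)$ vanishes on $\fh(\lambda)^\perp$.
By Lusin's theorem, the interval is, up to a null set, a countable disjoint
union of compact sets on each of which $g_1$ and $g_2$ are continuous. Let
$\delta$ be one of them, and let $E_\delta\le E$ be the corresponding
projection. We show that $E_\delta K^2E_\delta$, and hence $KE_\delta$, is
compact.

For $x,y\in\ran E_\delta$ the function
$\langle K^2e^{-\ri tM}x,e^{-\ri tM}y\rangle$ tends to zero as
$t\to\pm\infty$. Its derivative is
\[
\langle G_1e^{-\ri tM}x,G_2e^{-\ri tM}y\rangle
=2\pi\langle\widehat{g_1x}(t),\widehat{g_2y}(t)\rangle_{\ell^2}.
\]
Integrating over $(-\infty,0)$ and over $\R$, we get
\begin{equation}\label{two}
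\langle K^2x,y\rangle=2\pi\langle\Pi g_1x,g_2y\rangle,\qquad
\langle g_1x,g_2y\rangle=0,
\end{equation}
where $\Pi$ now acts on vector functions. The second identity holds for all
$x,y\in L^2(\delta;\fh)$, because $g_j(\lambda)$ vanishes on
$\fh(\lambda)^\perp$.

Extend $g_1|_\delta$ to a continuous compactly supported function $g$ on $\R$
with Hilbert--Schmidt values. The second identity in \eqref{two}, applied to
$\chi_\delta\Pi x$ and $y$, gives $\langle g\Pi x,g_2y\rangle=0$. Therefore
\[
\langle K^2x,y\rangle=2\pi\langle(\Pi g-g\Pi)x,\,g_2y\rangle,\qquad
x,y\in\ran E_\delta .
\]
The function $g$ is a uniform limit of finite sums of functions
$\varphi(\lambda)F$ with $\varphi\in C_0^\infty(\R)$ and $F$ of finite rank.
The commutator $[\Pi,\varphi]$ has the square integrable kernel
$\frac{\varphi(\mu)-\varphi(\lambda)}{2\pi\ri(\lambda-\mu)}$. Hence
$\Pi g-g\Pi$ is compact, as in Hartman's theorem on Hankel operators. Since
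$g_2$ is bounded on $\delta$, the claim follows.
\end{proof}

\begin{lemma}\label{l:baire}
Let $W\ge I$ be bounded. Let $E_1,E_2,\dots$ be mutually orthogonal, possibly
zero, projections with sum $I$ such that every $(W-I)E_n$ is compact. Then
there is a sequence $\varepsilon\in\{-1,1\}^{\mathbb N}$ for which
$\Gamma_\varepsilon=\sum_n\varepsilon_nE_n$ satisfies
$\Gamma_\varepsilon W\in\cA$.
\end{lemma}

\begin{proof}
The operator $\Gamma_\varepsilon W$ is similar to the self-adjoint operator
$M_\varepsilon=W^{1/2}\Gamma_\varepsilon W^{1/2}$. It is thus enough to find
$\varepsilon$ for which $M_\varepsilon$ has purely singular spectrum. The map
$\varepsilon\mapsto M_\varepsilon$ is strongly continuous on the compact
metrizable space $\{-1,1\}^{\mathbb N}$. Also,
$\spec(M_\varepsilon)\subset I_-\cup I_+$, where $I_\pm=\pm[1,\|W\|]$.

Suppose that $\varepsilon_n=1$ for all large $n$. Then
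$\Gamma_\varepsilon=I-2E$, where $E$ is a finite sum of the $E_n$. Both
$(W-I)E$ and $(W^{1/2}-I)E$ are compact, so $M_\varepsilon$ is a compact
perturbation of $(I-E)W(I-E)-E$. By Weyl's theorem,
$\spec(M_\varepsilon)\cap I_-$ is countable. Since
$M_{-\varepsilon}=-M_\varepsilon$, the set $\spec(M_\varepsilon)\cap I_+$ is
countable if $\varepsilon_n=-1$ for all large $n$. Each of these two families
of sequences is dense.

Let $\mu_{x,\varepsilon}$ be the spectral measure of a vector $x$ for
$M_\varepsilon$. Its restriction to $I_\pm$ is singular if and only if
\[
\inf_{\varphi\in C(I_\pm;[0,1])}\Bigl(\int_{I_\pm}\varphi\,d\lambda
+\int_{I_\pm}(1-\varphi)\,d\mu_{x,\varepsilon}\Bigr)=0 .
\]
For fixed $\varphi$ the expression in parentheses is continuous in
$\varepsilon$, because $I_-$ and $I_+$ are disjoint compact sets. So the
infimum is upper semicontinuous and nonnegative, and its zero set is a
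$G_\delta$. This zero set is dense by the preceding paragraph. Intersect these
sets over both signs and over a countable dense set of vectors $x$. By Baire's
theorem the intersection is not empty, and any $\varepsilon$ in it will do.
\end{proof}

\begin{remark}
The use of Baire category to exclude absolutely continuous spectrum is taken
from Simon \cite{Si}.
\end{remark}

\begin{theorem}\label{t:adm}
Assume the hypotheses of Theorem \ref{t:split}.
\begin{enumerate}
\item[(i)] Suppose that $X_+=X_-=0$, which is the case if $X$ is compact or if
$|\Sigma|=0$. Then $\eta=0$, and each $Z_i$ is admissible, with a
representative $\widehat H_i$ such that
\[
\xi(\lambda;\widehat H_i,A_i)=\xi(\lambda;Z_i,A_i)=\xi(\lambda;H_i,A_i)\modZ .
\]
\item[(ii)] If $\eta$ is not a.e.\ constant, then neither $Z_0$ nor $Z_1$ is
admissible.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) If $X$ is compact, then $X_\pm=0$ because $e^{-\ri tA_0}\to0$ weakly on
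$\cH_\ac(A_0)$. If $|\Sigma|=0$, then almost all fibres $X_\pm(\lambda)$
vanish.

Now let $X_\pm=0$. Then $\eta=0$ and $\bQ_\pm=0$, so both symbols of
$W_i-I\in\cE_{A_i}$ are zero. Apply the Carey--Pincus theorem to the singular
parts of $A_i$ over the intervals $[n,n+1)$, with summable trace norms. This
gives a self-adjoint trace class perturbation $A_i'$ of $A_i$ which coincides
with $A_i$ on $\cH_\ac(A_i)$ and has an orthonormal eigenbasis in
$\cH_\ac(A_i)^\perp$.

Take the rank one projections onto these eigenvectors, together with the
projections of Lemma \ref{l:comp} for $K=W_i-I$. They commute with $A_i'$ and
satisfy the assumptions of Lemma \ref{l:baire}. We obtain a unitary
$\Gamma=\Gamma^*$ commuting with $A_i'$ such that $V=\Gamma W_i\in\cA$.

Put $\widehat H_i=\Gamma H_i\Gamma$. Then $Z_i=V^{-1}\widehat H_iV$. The pair
$(\widehat H_i,A_i')$ is unitarily equivalent to $(H_i,A_i')$. Hence
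$\widehat H_i$ is resolvent comparable with $A_i'$, and therefore with $Z_i$.
The two pairs have the same spectral shift function, so the chain rule and
\eqref{xiZ} finish the proof.

(ii) If $Z_i$ had a representative $\widehat H$, then $\xi(\cdot\,;Z_i,A_i)$
would differ by a constant from the real function
$\xi(\cdot\,;\widehat H,A_i)$. By \eqref{xiZ}, $\eta$ would be constant.
\end{proof}

\begin{corollary}\label{c:iff}
Let $\bA=\diag\{A_0,A_1\}$ be self-adjoint.
\begin{enumerate}
\item[(i)] Suppose that the absolutely continuous parts of $A_0$ and $A_1$ are
mutually singular. Let $\bH$ be any self-adjoint operator resolvent comparable
with $\bA$, and $X$ any bounded operator whose graph reduces $\bH$. Then $Z_i$
is admissible and resolvent comparable with $A_i$, and both \eqref{splitH} and
\eqref{splitZ} hold.
\item[(ii)] Otherwise there are a matrix \eqref{offdiag} and a reducing graph,
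with $\|\bB\|_1$ and $\|X\|$ arbitrarily small, for which neither $Z_i$ is
admissible and \eqref{splitZ} fails even up to a complex constant.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) follows from Theorems \ref{t:split} and \ref{t:adm}(i). For (ii),
apply Theorem \ref{t:real} with $|\Delta|>0$ and $h$ a small nonzero multiple
of $\chi_\Delta$. Then use Theorems \ref{t:split}(iv) and \ref{t:adm}(ii).
\end{proof}

\begin{remark}
We have not decided whether $Z_i$ is admissible for every individual $X$ with
constant $\eta$. The criterion for \eqref{splitZ} in Theorem \ref{t:split}(iv)
does not depend on this.
\end{remark}

\section{Bounded perturbations and separated spectra}\label{s:sep}

For bounded perturbations the integer in the spectral shift function can be
fixed naturally. Let $M$ be self-adjoint. Denote by $\cV_M$ the real Banach
space of bounded self-adjoint $V$ with $R_MVR_M\in\cB_1$, normed by
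$\|V\|+\|R_MVR_M\|_1$. For every bounded self-adjoint $V$,
\[
(I+R_MV)(R_M-R_{M+V})=R_MVR_M,\qquad (I+R_MV)^{-1}=I-R_{M+V}V .
\]
Thus $V\in\cV_M$ if and only if $M+V$ and $M$ are resolvent comparable.
Convergence in $\cV_M$ amounts to norm convergence of $V$ together with trace
norm convergence of $R_{M+V}-R_M$.

Since $\cV_M$ is convex, the unimodular function
$V\mapsto\det(C_{M+V}C_M^{-1})$ has a unique continuous argument
$\vartheta_M(V)$ with $\vartheta_M(0)=0$. Let $\xi_*(\cdot\,;M+V,M)$ be the
spectral shift function normalized by
\[
2\int_\R\frac{\xi_*(\lambda;M+V,M)}{1+\lambda^2}\,d\lambda=\vartheta_M(V).
\]
By the uniqueness of $\vartheta_M$, the function $\xi_*$ is exactly additive
under orthogonal sums. The next lemma is a version of \cite[Lemma 7.12]{AMM}.

\begin{lemma}\label{l:gap}
If $V\in\cV_M$ and the real point $p$ lies outside $\spec(M+tV)$ for all
$t\in[0,1]$, then $\xi_*(\cdot\,;M+V,M)=0$ a.e.\ near $p$.
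\end{lemma}

\begin{proof}
By compactness, some open interval containing $p$ is free of all these
spectra. On it $\xi_*(\cdot\,;M+tV,M)$ equals an integer $n(t)$, by (F2).
Take a smooth $\varphi$ with compact support in the interval and with integral
one. Let $f'=\varphi-\pi^{-1}(1+\lambda^2)^{-1}$. Then $f\in\fF$ comes from a
smooth function on the circle, and
\[
n(t)=\tr\bigl(f(M+tV)-f(M)\bigr)+\frac{1}{2\pi}\vartheta_M(tV).
\]
Smooth functions of unitary operators are Lipschitz in the trace norm, so the
right side is continuous in $t$. Hence $n(1)=n(0)=0$.
\end{proof}

\begin{theorem}\label{t:exact}
Assume the hypotheses of Theorem \ref{t:split}, with $\bH$ of the form
\eqref{offdiag}. Then $\dom(H_i)=\dom(A_i)$, $\|H_i-A_i\|\le\|B\|\,\|X\|$, and
\begin{equation}\label{exact}
\xi_*(\lambda;\bH,\bA)=\xi_*(\lambda;H_0,A_0)+\xi_*(\lambda;H_1,A_1)
\quad\text{for a.e. }\lambda .
\end{equation}
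Moreover, $\xi_*(\lambda;H_i,A_i)=0$ for a.e.\ $\lambda$ with
$\dist(\lambda,\spec(A_i))>\|B\|\,\|X\|$.
\end{theorem}

\begin{proof}
Let $\mathcal D$ be the Banach algebra of bounded operators $Y$ that preserve
$\dom(\bA)$ and have a bounded commutator with $\bA$. Equivalently,
$t\mapsto e^{\ri t\bA}Ye^{-\ri t\bA}$ is Lipschitz. So $\mathcal D$ is closed
under inverses and the holomorphic functional calculus. By \eqref{ric} it
contains $\bQ$, hence also $\bU$ and $\Theta=\log\bU$. We also have
$\Theta\in\cE_{\bA}$, since $\bU\in\cE_{\bA}$.

The operators $U_s=e^{s\Theta}$, $0\le s\le1$, are direct rotations, and
\[
U_s^*\bH U_s=\bA+V_s,\qquad V_s=U_s^*[\bA,U_s]+U_s^*\bB U_s .
\]
The path $V_s$ is norm continuous, and $U_s^*R_{\bH}U_s-R_{\bA}$ is trace norm
continuous. So $V_s$ is continuous in $\cV_{\bA}$. By Lemma \ref{l:rot},
$\det(C_{\bA+V_s}C_{\bA}^{-1})$ does not depend on $s$. Therefore
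$\vartheta_{\bA}(V_1)=\vartheta_{\bA}(\bB)$. Since
$V_1=\diag\{H_0-A_0,H_1-A_1\}$, this turns \eqref{splitH} into \eqref{exact}.

The computation leading to \eqref{lyap} is valid on $\dom(\bA)$ with
$f(\lambda)=\lambda$, $T=\bB$ and $D=V_1$. It gives
\[
\bW^{-1}V_1+V_1\bW^{-1}=\bB\bQ\bW^{-1}-\bQ\bW^{-1}\bB .
\]
Since $\|\bQ\bW^{-1}\|=\|X\|(1+\|X\|^2)^{-1/2}$, formula \eqref{lyapsol}
yields $\|V_1\|\le\|B\|\,\|X\|$. The last assertion now follows from Lemma
\ref{l:gap}.
\end{proof}

We turn to separated spectra.

\begin{hypothesis}\label{h:sep}
The matrix $\bH$ has the form \eqref{offdiag} and is resolvent comparable with
$\bA$. The sets $\sigma_i=\spec(A_i)$ are at a distance $d>0$, and one of the
following holds:
\begin{enumerate}
\item[(a)] $\sup\sigma_0<\inf\sigma_1$;
\item[(b)] $\sigma_0$ lies in a finite gap $\Delta$ of $\sigma_1$, and
$\|B\|<\sqrt{d|\Delta|}$;
\item[(c)] $\|B\|<\frac{\sqrt3}{2}\,d$.
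\end{enumerate}
\end{hypothesis}

Put $\bH(t)=\bA+t\bB$. In each case there are a number $\rho>0$ and a nonempty
set $\Lambda\subset\R$ without finite limit points such that
\begin{equation}\label{open}
\dist\bigl(\Lambda,\spec\bH(t)\bigr)\ge\rho\quad(0\le t\le1),\qquad
\R\setminus\Lambda=\Omega_0\cup\Omega_1,
\end{equation}
where $\Omega_0\supset\sigma_0$ and $\Omega_1\supset\sigma_1$ are disjoint open
sets. This follows from known enclosures of the spectrum.
\begin{enumerate}
\item[(a)] The gap between $\sigma_0$ and $\sigma_1$ is free of $\spec\bH(t)$
\cite{ALMS}. Let $\Lambda$ consist of its midpoint.
\item[(b)] There is an $r<d$ such that $\Delta\cap\spec\bH(t)$ stays at a
distance at least $d-r$ from the ends of $\Delta$; see \cite{KMM05} and
\cite[Theorem 2.4]{AM}. Take the two points of $\Delta$ at the distance
$(d-r)/2$ from its ends.
\item[(c)] The set $\spec\bH(t)$ lies within the distance
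$\sqrt{d^2/4+\|B\|^2}-d/2<d/2$ of $\spec\bA$; see \cite[Theorem 1.3]{KMM07}
and \cite[Proposition 2.5.22]{T}. Take the points equidistant from $\sigma_0$
and $\sigma_1$.
\end{enumerate}
The constant $\sqrt3/2$ is sharp for the gaps to remain open
\cite[Example 1.5]{KMM07}.

The spectral subspace $\ran E_{\bH}(\Omega_0)$ is known to be the graph of a
bounded operator in case (a) \cite{ALMS}, in case (b) \cite[Theorem 2.4]{AM},
and in case (c) when $\|B\|\le0.694\,d$ \cite[Theorem 2.5]{Se}. These cases
include all of \cite[Hypotheses 7.1--7.3]{AMM}. We prove no new existence
result for the Riccati equation. Part (ii) of the next theorem does not need
one.

\begin{theorem}\label{t:sep}
Assume Hypothesis \ref{h:sep}.
\begin{enumerate}
\item[(i)] Let $\ran E_{\bH}(\Omega_0)$ be the graph of a bounded operator $X$,
as it is in the cases just listed. Then $Z_0=A_0+BX$ and $Z_1=A_1-B^*X^*$ are
admissible, $Z_i$ and $H_i$ are resolvent comparable with $A_i$, and
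\[
\xi(\lambda;Z_i,A_i)=\xi(\lambda;H_i,A_i)
=\chi_{\Omega_i}(\lambda)\,\xi_*(\lambda;\bH,\bA)\modZ,\qquad i=0,1 .
\]
In particular, \eqref{splitH} and \eqref{splitZ} hold, and
$\xi(\cdot\,;Z_i,A_i)$ can be chosen to vanish on
$\Omega_{1-i}\supset\spec(A_{1-i})$.
\item[(ii)] In all cases there is a unitary operator $U$, a finite product of
direct rotations between the subspaces $\ran E_{\bH(t)}(\Omega_0)$, that maps
$\cH_i$ onto $\ran E_{\bH}(\Omega_i)$ and has the following property. The
blocks of $U^*\bH U=\diag\{H_0',H_1'\}$ are resolvent comparable with $A_0$
and $A_1$, respectively, and
\[
\xi(\lambda;H_i',A_i)=\chi_{\Omega_i}(\lambda)\,\xi_*(\lambda;\bH,\bA)\modZ,
\qquad i=0,1 .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The spectra of $A_0$ and $A_1$ are disjoint, so $|\Sigma|=0$. Theorems
\ref{t:split} and \ref{t:adm} give admissibility, resolvent comparability and
the first equality. By \eqref{splitH} we can choose the functions
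$\xi_i=\xi(\cdot\,;H_i,A_i)$ so that
$\xi_0+\xi_1=\xi_*(\cdot\,;\bH,\bA)$.

The spectra of $A_i$ and $H_i$ lie in $\Omega_i$, at a distance at least
$\rho$ from $\Lambda$. So near each $p\in\Lambda$ the function $\xi_i$ equals
an integer $\xi_i(p)$. By Lemma \ref{l:gap} and \eqref{open},
\begin{equation}\label{sumzero}
\xi_0(p)+\xi_1(p)=0,\qquad p\in\Lambda .
\end{equation}
Moreover, $\xi_i$ is constant on a neighbourhood of the closure of each
component of $\Omega_{1-i}$.

Let $p<q$ be adjacent points of $\Lambda$. The interval $(p,q)$ lies in one of
the sets $\Omega_j$. So one of the two functions takes the same value at $p$
and $q$, and by \eqref{sumzero} so does the other. Thus $\xi_0=n$ and
$\xi_1=-n$ at all points of $\Lambda$, for a single integer $n$. Every
component of $\R\setminus\Lambda$ has an endpoint in $\Lambda$. Hence
$\xi_0-n=0$ on $\Omega_1$ and $\xi_1+n=0$ on $\Omega_0$. The sum of these two
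functions is $\xi_*(\cdot\,;\bH,\bA)$, which proves the second equality.

(ii) Put $P_t=E_{\bH(t)}(\Omega_0)$. By \eqref{open}, the sets
$\Omega_0\cap\spec\bH(t)$ and $\Omega_1\cap\spec\bH(s)$ are at a distance at
least $2\rho$. The norm bound for the Sylvester equation
\cite[Theorem 2.7]{AMM}, applied to $P_t(\bI-P_s)$ and $P_s(\bI-P_t)$, gives
\[
\|P_t-P_s\|\le\frac{\pi\|B\|}{4\rho}\,|t-s| .
\]
Choose $0=t_0<\dots<t_m=1$ with $\|P_{t_k}-P_{t_{k-1}}\|<1$. Then
$\ran P_{t_k}$ is the graph of a bounded operator from $\ran P_{t_{k-1}}$ to
$\ker P_{t_{k-1}}$. Let $U_k$ be the corresponding direct rotation.

Since $t\bB\in\cV_{\bA}$, all the operators $\bH(t)$ are resolvent comparable.
Theorem \ref{t:split} does not require an off-diagonal perturbation, so it
applies with $\bH(t_{k-1})$ and $\bH(t_k)$ in place of $\bA$ and $\bH$. It
shows that the pair $(U_k^*\bH(t_k)U_k,\bH(t_{k-1}))$ is resolvent comparable
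and has the same spectral shift function as $(\bH(t_k),\bH(t_{k-1}))$. The
first of these pairs is unitarily equivalent to $(L_k,L_{k-1})$, where
\[
L_0=\bA,\qquad L_k=(U_k\cdots U_1)^*\,\bH(t_k)\,(U_k\cdots U_1).
\]
Put $U=U_m\cdots U_1$. Then $U^*P_1U=P_0$ is the projection onto $\cH_0$, so
$L_m=U^*\bH U=\diag\{H_0',H_1'\}$. This operator is resolvent comparable with
$\bA$, and the chain rule gives
$\xi(\cdot\,;L_m,\bA)=\xi(\cdot\,;\bH,\bA)\modZ$. The argument of (i) now
applies with $H_i'$ in place of $H_i$.
\end{proof}

\begin{example}
Let $\cH_i=\ell^2(\mathbb N)$, $A_0=\diag\{2n\}$ and $A_1=\diag\{2n+1\}$, so
that $d=1$. The resolvent of $\bA$ is Hilbert--Schmidt, so every bounded $B$
gives a resolvent comparable pair. Theorem \ref{t:sep}(i) therefore applies to
all $B$ with $\|B\|\le0.694$. For $B=\frac12I$ one finds $X=(1-\sqrt2)I$. Here
neither $\bB$ nor $\bQ$ is compact, and both conditions in \eqref{old} fail.
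\end{example}

\end{document}
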